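\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PF}[1]{\par\noindent\textsc{Proof of #1.}}
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[Two handle slides over a trefoil knot]
{Seifert fibered surgeries without primitive/Seifert positions
from two handle slides over a trefoil knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dehn surgery, Seifert fiber space, primitive/Seifert position,
seiferter, handle slide}

\begin{abstract}
Eudave-Mu\~noz, Jasso, Miyazaki and Motegi constructed a family of Seifert
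fibered surgeries on strongly invertible hyperbolic knots, none of which has a
primitive/Seifert position. We give a short proof of their theorem, for a
slightly larger set of parameters. Two handle slides over a trefoil knot take
the place of the tangle calculations, and hyperbolicity follows from an
elementary argument about annuli.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and $\gamma$ an integer. We call $(K,\gamma)$ a
\textit{Seifert fibered surgery} when the surgered manifold $K(\gamma)$ is a
Seifert fiber space. Write $D^2(a,b)$ for a Seifert fiber space over the disk
with exactly two exceptional fibers, of indices $a,b\ge2$. Following Dean
\cite{D}, a \textit{primitive/Seifert position} of $(K,\gamma)$ places $K$ on a
genus two Heegaard surface of $S^3$, with surface slope $\gamma$, so that a
$2$--handle attached along $K$ turns one handlebody into a solid torus and the
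other into some $D^2(a,b)$.

A knot in such a position has tunnel number at most one \cite[2.3]{D}, and so is
strongly invertible. The first hyperbolic examples with no primitive/Seifert
position were detected by their lack of a strong inversion \cite{MMM}. Song then
noticed a strongly invertible example, and Deruelle, Miyazaki and Motegi
\cite{DMM2} extended it to a one--parameter family. Eudave-Mu\~noz, Jasso,
Miyazaki and Motegi \cite{EJMM} obtained a much larger family, which is the
subject of this paper.

Their result is phrased in terms of seiferters \cite{DMM1}. Two disjoint knots
in $S^3-K$ form a \textit{pair of seiferters} for $(K,\gamma)$ if each is
unknotted in $S^3$ and both are fibers of one Seifert fibration of $K(\gamma)$.
A \textit{$k$--twist} along an unknot means $(-\frac1k)$--surgery on it.

Throughout the paper $l,m,n,p$ are integers such that
\begin{equation}\label{cond}
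\begin{gathered}
mp=0,\qquad |l|\ge2,\qquad n\ne0,\qquad (n,p)\ne(-1,0),\ (1,1),\\
(l,m,n)\ne(2,0,-1),\ (-2,0,1),\ (2,1,-2).
\end{gathered}
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{EJMM}}]\label{main}
The pairs $(K(l,m,n,p),\gamma_{l,m,n,p})$ satisfying \eqref{cond} form an
infinite set of Seifert fibered surgeries on strongly invertible hyperbolic
knots, and the following hold.
\begin{enumerate}
\item None of them has a primitive/Seifert position.
\item The knots $c_a,c_b$ of Subsection~\ref{link} form a pair of seiferters for
the surgery $(T_{3,2},l+5)$ on the trefoil knot. The twists along $c_a,c_b$
listed in Definition~\ref{def} carry this surgery to
$(K(l,m,n,p),\gamma_{l,m,n,p})$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{EJMM}, listed in Proposition 3.6 there, amount to
\eqref{cond} with the further exclusion of $(m,p)=(0,0),(2,0),(0,2)$ when
$l=-2$.

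\medskip
\PF{Theorem~\ref{main}}
Proposition~\ref{seifert} gives assertion (2) and shows that the surgeries are
Seifert fibered. The knots are strongly invertible by
Proposition~\ref{invertible} and hyperbolic by Proposition~\ref{hyperbolic}.
Assertion (1) is Proposition~\ref{nonPS}. By Proposition~\ref{toroidal} and
Lemma~\ref{JSJ}, the $(\gamma_{l,0,1,0}+1)$--surgery on $K(l,0,1,0)$ has a piece
$D^2(2,|l|)$ in its torus decomposition. Hence infinitely many of the surgeries
are distinct.
\QED{Theorem~\ref{main}}

In \cite{EJMM} the knots are built from branched covers of tangles, and their
surgeries and their relation to the trefoil are found by isotopies of diagrams.
We go in the opposite direction and take the twists of
\cite[Proposition 4.11]{EJMM} as the definition. The point is that $c_a$ slides
over the trefoil in two ways. At slope $l+5$ it becomes a meridian of the
trefoil, which explains the Seifert fibered surgery. At slope $l+6$ it becomes a
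parallel copy of $c_b$, which displays a toroidal surgery together with its dual
knot. For $c_a$ alone the two slides are due to Deruelle, Miyazaki and Motegi
\cite[Lemma 3.1]{DMM2}. What we add is to keep track of $c_b$ and of the dual
knot.

The idea of applying Kobayashi's theorem \cite{Ko} to the toroidal surgery is
taken from \cite{EJMM}. Here one intersection number and one parity replace the
case analysis. Our proof of hyperbolicity does without the surgery theorems of
Gabai and of Gordon and Luecke used there. No result of \cite{EJMM} is assumed.

\section{Handle slides, twists and Seifert fibered surgeries}

\subsection{The link $T_{3,2}\cup c_a\cup c_b$}\label{link}

Regard $S^3$ as the unit sphere in $\mathbb C^2=\{(u,v)\}$, and set
$c_b=\{u=0\}$. On $S^3-c_b$ we use the coordinates
$(\zeta,z)=(u/|u|,v/|u|)\in S^1\times\mathbb C$. The orbits of the circle action
$s\cdot(\zeta,z)=(s^2\zeta,s^3z)$ form a Seifert fibration $\mathcal F$ of
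$S^3$. Its exceptional fibers are $\{z=0\}$, of index $2$, and $c_b$, of index
$3$. The regular fiber $T=\{(s^2,s^3)\}$ is the trefoil knot $T_{3,2}$. The
fibers of $\mathcal F$ have slope $6$ around $T$ and slope $\frac23$ around
$c_b$. Put
\[
N(T)=\{(s^2,s^3w): |w-1|\le\tfrac12\},\qquad
\alpha_r=\{(s^2,s^3(1+\tfrac12s^{r-6}))\}\qquad(s\in S^1).
\]
Then $\alpha_r$ is a curve of slope $r\in\mathbb Z$ on $\partial N(T)$ through
the point $o=(1,\frac32)$.

Let $P=(\{1\}\times\mathbb C)-\mathrm{int}N(T)$, a plane with two holes centered
at $z=\pm1$. It contains the counterclockwise circles
\[
x=\{|z-1|=\tfrac12\},\qquad y=\{|z+1|=\tfrac23\},\qquad d=\{|z|=3\}.
\]
Here $x$ and $y$ are meridians of $T$, while $d$ is a preferred longitude of
$c_b$ and $\lk(d,T)=2$. Join $o$ to $y$ by an arc in the upper half plane, and
to $d$ by the real segment $[\frac32,3]$. Then $d=yx$ in $\pi_1(P,o)$.

Let $g$ be a loop in $P$ which is based at $o$ and stays off the boundary of the
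left hole. Denote by $\alpha_rg^{-1}$ the closed $2$--braid about $c_b$ which
follows $\alpha_r$ and, on reaching $o$, traverses $g^{-1}$ while $\zeta$
advances slightly. Its isotopy class in $S^3-(T\cup c_b)$ depends only on $r$
and the homotopy class of $g$. For $g=y$ or $d$, it is a band sum of $\alpha_r$
and the reversed circle $g$, with the band following the chosen arc. Since
$\alpha_{l+6}x^{-1}=\alpha_{l+5}$ and $d^{-1}=x^{-1}y^{-1}$, we can define $c_a$
by either of the expressions
\begin{equation}\label{key}
c_a=\alpha_{l+5}\,y^{-1}=\alpha_{l+6}\,d^{-1}.
\end{equation}

\begin{lemma}\label{slides}
\begin{enumerate}
\item $c_a\cup c_b$ is the $(4,2)$ torus link. Each component is unknotted, and
is the closure of the generator $\sigma$ of the $2$--braid group with the other
component as axis.
\item In $T(l+5)-c_b$ there is an isotopy from $c_a$ to $y$ which takes the
framing $l+3$ to the framing $0$.
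\item In $T(l+6)-c_b$ there is an isotopy from $c_a$ to $d$ which takes the
framing $l+2$ to the framing $0$. It is supported near the union of the band and
the filled solid torus.
\end{enumerate}
\end{lemma}

\PF{Lemma~\ref{slides}}
(1) Forget $T$. Then $\alpha_r$ is the closure of $\sigma^3$, and the lap
$y^{-1}$ inserts $\sigma^{-2}$. So $c_a$ is isotopic in $S^3-c_b$ to
$\{(s^2,s)\}$. This curve and $c_b$ are two regular orbits of the action
$(s^2u,sv)$. They therefore form the $(4,2)$ torus link, and an isotopy
exchanges them.

(2), (3) In $T(r)$ the curve $\alpha_r$ bounds a meridian disk of the filled
solid torus. Sliding across this disk and the band moves $\alpha_rg^{-1}$ to the
circle $g$. By the handle slide formula \cite[Section 5.1]{GS}, the framing $0$
of $g$ corresponds to the framing $r-2\,\lk(g,T)$ of the band sum. Apply this to
the two expressions in \eqref{key}.
\QED{Lemma~\ref{slides}}

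\subsection{The surgeries $(K(l,m,n,p),\gamma_{l,m,n,p})$}

A \textit{round} is a $(-1)$--twist along $c_a$ followed by a $1$--twist along
$c_b$. By Lemma~\ref{slides}(1), the first twist replaces $\sigma$ with
$\sigma^{-1}$, so it turns $c_a\cup c_b$ into its mirror image. The second twist
restores the $(4,2)$ torus link. Thus both components stay unknotted, and rounds
can be repeated or inverted.

\begin{definition}\label{def}
Apply $n$ rounds to $(T,l+5)$, where negative $n$ means $|n|$ inverse rounds.
Then apply a $(-m)$--twist along $c_a$ if $p=0$, or a $(-p)$--twist along $c_b$
if $m=0$. The result is $(K(l,m,n,p),\gamma_{l,m,n,p})$, abbreviated to
$(K,\gamma)$.
\end{definition}

The twists preserve the meridian of $T$. So $\gamma$ is an integer, and the
slope $l+6$ goes to $\gamma+1$. Set
\begin{align*}
k_a&=(2m-1)n+m, & q_a&=lk_a+2m-1,\\
k_b&=(2p-1)n-p, & q_b&=2n(2p-1)-1.
\end{align*}

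\begin{lemma}\label{coeff}
\begin{enumerate}
\item $|k_a|\ge|2m-1|$, $k_b\ne0$, $|q_a|\ge2$ and $|q_b|\ge3$. The integer
$q_b$ is odd, and so is $q_a$ if $l$ is even.
\item The twists of Definition~\ref{def} amount to surgery on $c_a\cup c_b$ with
the following coefficients, in which the fractions are reduced:
\[
r_a=2-\frac{2m-1}{k_a}=l+2-\frac{q_a}{k_a},\qquad
r_b=2+\frac{2p-1}{k_b}=\frac{q_b}{k_b}.
\]
\end{enumerate}
\end{lemma}

\PF{Lemma~\ref{coeff}}
(1) The parities are clear. Each of $k_b=0$ and $|q_b|=1$ implies $n=0$ or
$n(2p-1)=1$, which \eqref{cond} forbids. Next,
$k_a/(2m-1)=n+m/(2m-1)$, and the last term lies in $[0,1]$. This gives
$|k_a|\ge|2m-1|$ for $n\ne-1$. For $n=-1$ we have $p\ne0$, so $m=0$ and $k_a=1$.

It follows that $|q_a|\ge|l||k_a|-|2m-1|\ge|k_a|\ge1$. If $|q_a|=1$, then
$|k_a|=|2m-1|=1$ and $lk_a=-2(2m-1)$. For $m=0$ this means
$(l,n)=(\pm2,\mp1)$, and for $m=1$ it means $(l,n)=(2,-2)$. Both are excluded by
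\eqref{cond}.

(2) Let $(\mu_a,\lambda_a)$ and $(\mu_b,\lambda_b)$ be preferred
meridian--longitude pairs. The linking number is $\pm2$. So a $k$--twist
replaces the preferred pair of the twisting circle by $(\mu-k\lambda,\lambda)$,
and that of the other component by $(\mu,\lambda-4k\mu)$. After one round the
pairs are therefore
\[
(\mu_a+\lambda_a,\,-4\mu_a-3\lambda_a),\qquad
(-3\mu_b-\lambda_b,\,4\mu_b+\lambda_b).
\]
In terms of $f=2\mu+\lambda$, a round replaces $(\mu_a,f_a)$ by
$-(\mu_a-f_a,f_a)$ and $(\mu_b,f_b)$ by $-(\mu_b+f_b,f_b)$. Up to sign, $n$
rounds give $(\mu_a-nf_a,f_a)$ and $(\mu_b+nf_b,f_b)$. (This is the $n$--twist
along the annulus bounded by $c_a\cup c_b$; compare
\cite[Lemma 4.13]{EJMM}.) A last $(-k)$--twist replaces $\mu$ by
$\mu+k\lambda=(1-2k)\mu+kf$. Hence the final meridians are the primitive classes
$(1-2m)\mu_a+k_af_a$ and $(1-2p)\mu_b-k_bf_b$, whose slopes are $r_a$ and $r_b$.
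\QED{Lemma~\ref{coeff}}

\begin{proposition}\label{seifert}
$\{c_a,c_b\}$ is a pair of seiferters for $(T,l+5)$, and $K(\gamma)$ is a
Seifert fiber space.
\end{proposition}

\PF{Proposition~\ref{seifert}}
As $l+5\ne6$, the fibration $\mathcal F$ extends from the exterior of $T$ over
$T(l+5)$. The meridian $y$ is isotopic in $T(l+5)-c_b$ to the core of the filled
solid torus, which is a fiber. With Lemma~\ref{slides}(1) and (2), this proves
the first assertion.

By Lemmas~\ref{slides}(2) and \ref{coeff}(2), $K(\gamma)$ is the result of
surgery on $T\cup y\cup c_b$ with coefficients $l+5$, $r_a-l-3$, $r_b$. A
slam-dunk \cite[Section 5.3]{GS} removes $y$ and changes the coefficient of $T$
to $l+5+1/(l+3-r_a)$. We are left with a surgery on two fibers of $\mathcal F$,
and need only see that neither slope is the fiber slope.

The coefficient of $T$ is $6$ only if $r_a=l+3+1/(l-1)$. This number is greater
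than $5$ for $l\ge2$ and less than $1$ for $l\le-2$, whereas $1\le r_a\le3$ by
Lemma~\ref{coeff}. Also $r_b\ne\frac23$, because $q_b$ is odd.
\QED{Proposition~\ref{seifert}}

\begin{proposition}\label{invertible}
$K$ is strongly invertible.
\end{proposition}

\PF{Proposition~\ref{invertible}}
Complex conjugation is a $\pi$--rotation of $S^3$ which preserves and reverses
each of $T$, $c_b$, $\alpha_{l+6}$ and $d$. The core $[\frac32,3]$ of the band
defining $c_a=\alpha_{l+6}d^{-1}$ lies on its axis, so the band can be taken
invariant. The rotation thus inverts all three components of
$T\cup c_a\cup c_b$. On $\partial N(c_a)$ and $\partial N(c_b)$ it is the
involution $-1$ of the torus, which extends over every Dehn filling. The
extension is a strong inversion of $K$.
\QED{Proposition~\ref{invertible}}

\begin{remark}
In \cite{EJMM} the pair $c_a,c_b$ is given by a drawing, and is described in
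Lemma 4.10 and its proof. There $c_b$ is the fiber of index $3$, and $c_a$ is a
band sum of a meridian and $\alpha_{l+5}$ forming the $(4,2)$ torus link with
$c_b$. We have worked from this description. (In $S^3-T$ only one such band sum
is unknotted; see \cite[Remark 3.2]{DMM2}.) As a check, the proof of
Proposition~\ref{seifert} gives $K(\gamma)$ the indices $2$, $|lq_a-2m+1|$ and
$|3q_b-2k_b|$. Moreover, $\lk(T,c_a)=l+4$ and $\lk(T,c_b)=\lk(c_a,c_b)=2$ give
\begin{align*}
\gamma&=l+5-\frac{(l+4)^2r_b-8(l+4)+4r_a}{r_ar_b-4}\\
&=l+5+n(l+2)(l+6)+2n^2(l+2)^2\\
&\qquad-m\bigl(2n(l+2)+l+4\bigr)^2-p\bigl(2n(l+2)+2\bigr)^2.
\end{align*}
These are the indices and the slope in \cite[Proposition 3.2]{EJMM}.
\end{remark}

\section{The toroidal surgery and its consequences}

\subsection{The manifold $K(\gamma+1)$ and the dual knot}

A space $D^2(a,b)$ is divided by a vertical annulus into two solid tori, each
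containing one exceptional fiber. We call an arc \textit{standard} if it lies in
such an annulus and joins its two boundary circles. The picture in the next
proposition was obtained from tangles in
\cite[Proposition 3.4, Claim 3.12]{EJMM}.

\begin{proposition}\label{toroidal}
The manifold $M=K(\gamma+1)$ is the union of $M_1=D^2(|q_a|,|q_b|)$ and
$M_2=D^2(2,|l|)$ along a torus $S$, with the following properties.
\begin{enumerate}
\item On $S$, the fibers of $M_1$ and $M_2$ have intersection number $\pm2$.
\item There is a knot $J\subset M$, with exterior homeomorphic to that of $K$,
which meets each $M_i$ in one standard arc.
\end{enumerate}
\end{proposition}

\PF{Proposition~\ref{toroidal}}
By Lemmas~\ref{slides}(3) and \ref{coeff}(2), $M$ is the result of surgery on
$T\cup d\cup c_b$ with coefficients $l+6$, $-q_a/k_a$, $q_b/k_b$. The torus
$S=\{|z|=2\}$ splits $S^3$ into solid tori $V_1\supset d\cup c_b$ and
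$V_2\supset N(T)$. Fiber $V_1$ as a product, by $c_b$ and the circles on which
$\zeta$ and $|z|$ are constant. Then $d$ and $c_b$ are fibers with fiber slope
$0$, so the surgery turns $V_1$ into $D^2(|q_a|,|q_b|)$. Fiber $V_2$ by
$\mathcal F$. Its core has index $2$ and $T$ has fiber slope $6$, so the surgery
turns $V_2$ into $D^2(2,|l|)$. The two fibers on $S$ have classes $(0,1)$ and
$(2,3)$, which proves (1).

For (2), consider $c_a=\alpha_{l+6}d^{-1}$ before the slide. Take a disk in
$\{1\}\times\mathbb C$ slightly larger than the right hole, and a small meridian
disk of $d$ at $z=3$. Join them by a narrow strip which crosses the band
transversely along the core $[\frac32,3]$. The resulting disk $G$ meets $T$
once. It misses $c_b$, and it misses $c_a$, which runs along the two edges of
the band. Hence $J=\partial G$ becomes a meridian of $K$. As $\gamma+1$ is an
integer, $J$ is isotopic in $M$ to the core of the solid torus filling the
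exterior of $K$.

The knot $J$ is disjoint from $N(T)$ and from the band, so the slide does not
move it. Now $G\cap V_i$ is a half disk which reaches from $S$ to $d$ if $i=1$,
and to $N(T)$ if $i=2$. Turning the strip about its core is a proper isotopy of
the arc $J\cap M_i$. After such a turn, $G\cap V_1$ lies in the meridian disk
$\{v>0\}$ of $V_1$, and $G\cap V_2$ lies in $\{1\}\times\{\mathrm{Re}\,z>0\}$.
In both cases no fiber of $V_i$ meets the half disk twice, and the core of $V_i$
misses it. So the fibers through $J\cap V_i$ form an annulus, spanned by this
arc, which separates $d$ or $N(T)$ from the core of $V_i$. The arc is therefore
standard in $M_i$.
\QED{Proposition~\ref{toroidal}}

We recall some textbook facts; see \cite[Chapter VI]{J}. A space $D^2(a,b)$ is
irreducible and has incompressible boundary. Its Seifert fibration is unique up
to isotopy unless $a=b=2$. The space $D^2(2,2)$ is the twisted $I$--bundle over
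the Klein bottle. It has exactly one other fibration, over the M\"obius band,
and the two fibers meet once on the boundary. Every essential annulus in
$D^2(a,b)$ is isotopic to a vertical annulus of one of these fibrations.

\begin{lemma}\label{JSJ}
No slope on $S$ is a fiber of Seifert fibrations of both $M_1$ and $M_2$. The
manifold $M$ is irreducible and not Seifert fibered, and $S$ is incompressible
and gives its torus decomposition.
\end{lemma}

\PF{Lemma~\ref{JSJ}}
Since $q_b$ is odd, $M_1$ has only one fibration. Its fiber meets the given
fiber of $M_2$ twice, while any fiber of $M_2$ does so at most once. This proves
the first assertion. The facts above show that $M$ is irreducible and $S$ is
incompressible. If $M$ were Seifert fibered, $S$ would be isotopic to a vertical
or a horizontal torus. The former contradicts the first assertion, and the
latter would make $M_1$ a twisted $I$--bundle.
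\QED{Lemma~\ref{JSJ}}

\subsection{Absence of primitive/Seifert positions}

We use the following part of Kobayashi's classification.

\begin{theorem}[{\cite[Theorem, cases (i)--(iii)]{Ko}}]\label{Kob}
Suppose that a closed orientable Haken manifold has a genus two Heegaard
splitting, and that its torus decomposition is given by one separating torus.
Then one piece $X$ is a knot exterior, the other piece $Y$ has a Seifert
fibration whose regular fiber is glued to the meridian of $X$, and one of the
following holds.
\begin{enumerate}
\item The base of $Y$ is the disk, and the knot lies in $S^3$ or a lens space.
\item The base of $Y$ is the M\"obius band, and the knot is a $2$--bridge knot
in $S^3$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{nonPS}
The tunnel number of $K$ is at least two. In particular, $(K,\gamma)$ has no
primitive/Seifert position.
\end{proposition}

\PF{Proposition~\ref{nonPS}}
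Otherwise every surgery on $K$ has a genus two Heegaard splitting, and
Theorem~\ref{Kob} applies to $M$ with $\{X,Y\}=\{M_1,M_2\}$.

In case (1), the meridian of $X$ meets the fiber of $X$ twice, by
Proposition~\ref{toroidal}(1). Filling $X$ along it gives a Seifert fiber space
over $S^2$ with three exceptional fibers. Its fundamental group maps onto a
non-cyclic triangle group, so it is neither $S^3$ nor a lens space.

In case (2), $Y=D^2(2,2)$. As $q_b$ is odd, we get $Y=M_2$ and $|l|=2$. Then
$q_a$ is odd as well, so $X=M_1$ is the exterior of a torus knot whose two
indices $|q_a|,|q_b|$ are at least $3$. The bridge number of a torus knot is the
smaller of its indices \cite{S}, so this is not a $2$--bridge knot.
\QED{Proposition~\ref{nonPS}}

\subsection{Hyperbolicity of the knots}

\begin{proposition}\label{hyperbolic}
$K$ is a hyperbolic knot.
\end{proposition}

\PF{Proposition~\ref{hyperbolic}}
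Every surgery on a trivial knot or a torus knot is Seifert fibered or reducible
\cite{Mo}, so $K$ is neither, by Lemma~\ref{JSJ}. By Thurston's theorem
\cite{Th}, it remains to show that every incompressible torus $R$ in the
exterior $E=M-\mathrm{int}N(J)$ is boundary parallel.

Put $J_i=J\cap M_i$, $H_i=E\cap M_i$ and $F=E\cap S$. The boundary of $H_i$
consists of the twice punctured torus $F$ and a tube around $J_i$. Since $J_i$
is standard, we have two facts.
\begin{itemize}
\item[(a)] $H_i$ is a handlebody. Indeed, it consists of two solid tori glued
along a disk.
\item[(b)] $J_i$ is not homotopic into $S$ in $M_i$ with its ends fixed. Indeed,
the base orbifold group of $M_i$ is a free product
$\langle g\rangle*\langle h\rangle$ of nontrivial cyclic groups, and $\pi_1(S)$
maps onto $\langle gh\rangle$. The arc $J_i$, closed up by a suitable arc in
$S$, maps to $g\notin\langle gh\rangle$.
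\end{itemize}
A compressing disk for $F$ in $H_i$ would cut off from $M_i$ a ball containing
$J_i$, contrary to (b). So $F$ is incompressible.

Isotope $R$ in $E$ to minimize $|R\cap F|$. By (a) the intersection is nonempty.
Its curves are essential in both $R$ and $F$, and they cut $R$ into annuli lying
alternately in $H_1$ and $H_2$. The curves are mutually homotopic and $S$ is
incompressible in $M$. Thus they are all essential in $S$ or all trivial in $S$.

\smallskip
\textit{Case $1$. The curves are essential in $S$.}
Suppose that an annulus of $R\cap M_i$ is boundary parallel in $M_i$. By (b) the
region of parallelism does not contain $J_i$, and so is disjoint from it. We can
then reduce $|R\cap F|$. Hence $R$ contains essential annuli of both $M_1$ and
$M_2$. Their common boundary slope is a fiber on both sides, contradicting
Lemma~\ref{JSJ}.

\smallskip
\textit{Case $2$. The curves are trivial in $S$.}
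Let $Q$ be an annulus of $R\cap H_i$. Each component of $\partial Q$ bounds a
disk in $S$ containing one or both points of $J\cap S$. With these disks $Q$
forms a singular sphere, which meets $J$ an even number of times since
$\pi_2(M)=0$. So either the disks contain the same points, or each contains a
different single point. Accordingly, $\partial Q$ bounds an annulus
$Q'\subset\partial H_i$ which either lies in $F$ or contains the tube.

The torus $Q\cup Q'$ bounds a region $Z\subset H_i$. Cutting a handlebody along
an incompressible surface yields handlebodies, so $Z$ is a solid torus. The core
of $Q'$ bounds a disk in $M-\mathrm{int}Z$, namely a disk in $S$ or a meridian
disk of $N(J)$. If this core winds $k\ge0$ times around $Z$, then $M$ has a
connected summand with fundamental group $\mathbb Z/k\mathbb Z$. Since $M$ is
irreducible and $\pi_1(M)$ is not cyclic, $k=1$. Thus $Q$ is parallel to $Q'$
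across $Z$. By minimality, $Q'$ contains the tube.

So every annulus of $R\cap H_i$ is parallel to the tube, and on each side the
regions $Z$ are nested. The innermost annuli on the two sides have the same
boundary, namely the innermost curves around the two points of $J\cap S$. They
therefore make up all of $R$, and their two regions form a collar between $R$
and $\partial E$.
\QED{Proposition~\ref{hyperbolic}}

The cut-and-paste steps in this proof are of a standard kind. Similar ones
appear, for instance, in \cite[Section 3]{DMM3}.

\end{document}
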